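\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\textsf{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Outer frames and adjointable surjections]{Outer frames and adjointable surjections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aramba\v si\'c and Baki\'c proved that the frames and outer frames for a Hilbert $\A$-module $X$, taken together, correspond bijectively to the adjointable surjections from $\ell^2(\A)$ to $X$. We give a direct proof of this theorem from two elementary inequalities, the open mapping theorem and a Neumann series. It uses neither the strict topology nor the closed range theorem for Hilbert $C^*$-modules, and it treats unital and non-unital algebras at once.
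\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a $C^*$-algebra and $X$ a right Hilbert $\A$-module, with inner product linear in the second variable. We abbreviate $\la x,x\ra\in\A$ to $|x|^2$. The space of adjointable operators from $X$ to a Hilbert $\A$-module $Y$ is denoted by $\mathbb B(X,Y)$. Such operators are bounded and $\A$-linear; see \cite[Chapter~1]{L} for this and for the Cauchy--Schwarz inequality $\|\la x,z\ra\|\le\|x\|\,\|z\|$.

The module $\ell^2(\A)$ is formed by the sequences $y=(a_n)_n$ in $\A$ for which $|y|^2=\sum_{n=1}^\infty a_n^*a_n$ converges in norm. Each $y$ is the limit of its truncations, so the submodule $c_{00}(\A)$ of finitely supported sequences is dense. We write $\iota_n\in\mathbb B(\A,\ell^2(\A))$ for the inclusion of the $n$-th coordinate; thus $\iota_n^*y=a_n$.

The \emph{multiplier module} of $X$ is $M(X)=\mathbb B(\A,X)$, with inner product $\la v,w\ra=v^*w$ in $\mathbb B(\A,\A)=M(\A)$; see \cite{RT,BG} and \cite[Remark~3.2(a)]{AB}. An element $x\in X$ is identified with the operator $a\mapsto xa$. For $v\in M(X)$, $a\in\A$ and $x\in X$ we then have
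\begin{equation}\label{mult}
va=v(a)\in X,\qquad \la v,x\ra=v^*(x)\in\A,\qquad \la va,x\ra=a^*\la v,x\ra .
\end{equation}
Our proof requires nothing about $M(X)$ beyond these definitions.

\begin{definition}\label{def}
Let $(v_n)_n$ be a sequence in $M(X)$. Suppose that there are constants $A,B>0$ such that
\begin{equation}\label{frame}
A|x|^2\le\sum_{n=1}^\infty\la x,v_n\ra\la v_n,x\ra\le B|x|^2,\quad\forall x\in X,
\end{equation}
the series being norm convergent. Then $(v_n)_n$ is a \emph{frame} for $X$ if every $v_n$ lies in $X$, and an \emph{outer frame} for $X$ otherwise. In either case its \emph{analysis operator} is
$$U:X\to\ell^2(\A),\quad Ux=(\la v_n,x\ra)_n.$$
\end{definition}

Note that the sum in \eqref{frame} equals $|Ux|^2$.

Modular frames are due to Frank and Larson \cite{FL}, and frames consisting of multipliers were first studied by Raeburn and Thompson \cite{RT}. Aramba\v si\'c and Baki\'c showed that passing to the synthesis operator $U^*$ gives a bijection from the set of all frames and outer frames for $X$ onto the set of all surjections in $\mathbb B(\ell^2(\A),X)$ \cite[Proposition~3.6 and Theorem~3.19]{AB}. In the non-unital case their proof extends a given surjection to $M(\ell^2(\A))$, shows that the extension is still surjective, develops a theory of strictly convergent frames for $M(X)$, and finally restricts back to $X$.

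The shortest route we can assemble from the literature avoids this detour by composing with the maps $\iota_n$, as is done in \cite{RT} and \cite[Section~3]{J}. It then needs a separate estimate for the adjointability of $U$, and the characterization of adjointable surjections in \cite[Proposition~2.1]{A}. The latter rests on the closed range theorem for Hilbert $C^*$-modules \cite[Theorem~3.2]{L}, which is also the source of surjectivity in \cite{AB} and \cite[Theorem~3.11]{J}. Related characterizations for $g$-frames are discussed in \cite{XZ}.

The proof given here dispenses with these results as well. It involves no orthogonal complements and no spectral theory or positivity of module operators. The main point is that a single one-line inequality, applied first to the analysis operator and then to the synthesis operator, yields both adjointability and surjectivity. The individual devices are classical, and we indicate their origin as they appear.

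Section 2 contains the two inequalities that we need. In Section 3 we prove the theorem and comment on Bessel sequences and finite frames. Section 4, which is not used in that proof, recovers the description of strict frames from \cite{AB} as a corollary.

Throughout, $\A$ and $X$ are arbitrary; in particular, $X$ need not be full or countably generated. We denote by $\tilde\A$ the minimal unitization of $\A$ (so $\tilde\A=\A$ if $\A$ is unital) and by $e$ its unit. Hilbert $\A$-modules are $\tilde\A$-modules in the usual way, and linear $\A$-module maps are $\tilde\A$-linear.

\section{Basic inequalities}

The first lemma is the computation behind Bessel's inequality. In it, $z$ plays the role of $P^*y$, although $P$ is not assumed to have an adjoint.

\begin{lemma}\label{square}
Let $P:X\to Y$ be a map between Hilbert $\A$-modules. Suppose that $y\in Y$ and $z\in X$ are such that $|Px|^2\le|x|^2$ and $\la z,x\ra=\la y,Px\ra$ for all $x\in X$. Then
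$$0\le|y-Pz|^2\le|y|^2-|z|^2.$$
\end{lemma}

\begin{proof}
Taking $x=z$ gives $\la y,Pz\ra=|z|^2=\la Pz,y\ra$, so
\[
|y-Pz|^2=|y|^2-2|z|^2+|Pz|^2\le|y|^2-|z|^2.\qedhere
\]
\end{proof}

The second lemma turns norm inequalities into order inequalities. For adjointable operators it is \cite[Theorem~2.4]{FMX}. We prove it by the normalization that Paschke used in \cite[Theorem~2.8]{P}.

\begin{lemma}\label{order}
Let $X,Y,Z$ be Hilbert $\A$-modules, and let $P:X\to Y$ and $Q:X\to Z$ be linear $\A$-module maps. If $\|Px\|\le\|Qx\|$ for all $x\in X$, then $|Px|^2\le|Qx|^2$ for all $x\in X$.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $\varepsilon>0$, and put $b=(|Qx|^2+\varepsilon e)^{-\frac12}\in\tilde\A$. Then
$$\big\|b|Px|^2b\big\|=\|P(xb)\|^2\le\|Q(xb)\|^2=\big\|b|Qx|^2b\big\|\le1.$$
Hence $b|Px|^2b\le e$, that is, $|Px|^2\le b^{-2}=|Qx|^2+\varepsilon e$. Let $\varepsilon\to0$.
\end{proof}

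\section{Outer frames and adjointable surjections}

We can now prove the theorem of Aramba\v si\'c and Baki\'c.

\begin{theorem}\label{main}
Let $X$ be a Hilbert $\A$-module.
\begin{itemize}
\item[(a)] If $(v_n)_n$ is a frame or an outer frame for $X$ with analysis operator $U$, then the series
\begin{equation}\label{synth}
T((a_n)_n)=\sum_{n=1}^\infty v_na_n,\quad (a_n)_n\in\ell^2(\A),
\end{equation}
converges in norm. The synthesis operator $T$ so defined is a surjection in $\mathbb B(\ell^2(\A),X)$, and $T^*=U$.
\item[(b)] Every surjection $T\in\mathbb B(\ell^2(\A),X)$ is the synthesis operator of exactly one frame or outer frame for $X$, namely $(T\iota_n)_n$.
\end{itemize}
Thus \eqref{synth} is a bijective correspondence between the frames and outer frames for $X$ and the adjointable surjections from $\ell^2(\A)$ to $X$.
\end{theorem}

\begin{proof}
(a) After multiplying all $v_n$ by a positive scalar and decreasing $A$, we may assume that $A<B=1$. Define $T$ on $c_{00}(\A)$ by \eqref{synth}. For $y\in c_{00}(\A)$ and $x\in X$ we have
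\begin{equation}\label{both}
\la Ty,x\ra=\la y,Ux\ra\qquad\text{and}\qquad|Ty|^2\le|y|^2;
\end{equation}
the equality comes from \eqref{mult}, and the inequality from Lemma~\ref{square} with $P=U$ and $z=Ty$. So $T$ extends continuously to $\ell^2(\A)$. By passing to limits of truncations we see that \eqref{synth} and \eqref{both} hold on all of $\ell^2(\A)$. In particular, $T$ is adjointable and $T^*=U$.

By \eqref{both} we may now apply Lemma~\ref{square} to the map $T$, with $x$ and $Ux$ in place of $y$ and $z$. This gives
$$|x-TUx|^2\le|x|^2-|Ux|^2\le(1-A)|x|^2,\quad\forall x\in X.$$
Hence $\|I-TU\|\le\sqrt{1-A}<1$. The Neumann series shows that $TU$ is invertible, so $T$ is surjective.

(b) Formula \eqref{synth} forces $v_n=T\iota_n$, which proves uniqueness. Take this as the definition of $v_n\in\mathbb B(\A,X)=M(X)$. Then $\la v_n,x\ra=\iota_n^*T^*x$ is the $n$-th coordinate of $T^*x\in\ell^2(\A)$, so the series in \eqref{frame} converges in norm to $|T^*x|^2$.

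By the open mapping theorem there is $c>0$ such that each $x\in X$ can be written as $x=Ty$ with $\|y\|\le c\|x\|$. Then $\|x\|^2=\|\la y,T^*x\ra\|\le c\|x\|\,\|T^*x\|$, and therefore
$$c^{-1}\|x\|\le\|T^*x\|\le\|T^*\|\,\|x\|,\quad\forall x\in X.$$
Lemma~\ref{order}, applied to each of these two inequalities, gives \eqref{frame}. So $(v_n)_n$ is a frame or an outer frame with analysis operator $T^*$, and by (a) its synthesis operator is $T$.
\end{proof}

The final step of (a) is a modular form of the iteration by which Duffin and Schaeffer \cite{DS} inverted the frame operator in a Hilbert space. The open mapping estimate in (b) is the standard one for Banach spaces.

\begin{remark}
A surjection $T$ corresponds to a frame precisely when all $T\iota_n$ belong to $X$. For unital $\A$ this is automatic, since $T\iota_n$ is then identified with $T(\iota_ne)\in X$. For non-unital $\A$ the identity operator on $\ell^2(\A)$ already gives an outer frame: if $\iota_n$ were an element of $\ell^2(\A)$, its $n$-th coordinate would be a unit for $\A$.
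\end{remark}

\begin{remark}
The first paragraph of the proof of (a) does not use the lower frame bound, and in (b) surjectivity serves only to produce that bound. Hence \eqref{synth} also identifies the Bessel and outer Bessel sequences, for which only the upper bound in \eqref{frame} is required, with the whole of $\mathbb B(\ell^2(\A),X)$. With $\A^N$ in place of both $\ell^2(\A)$ and $c_{00}(\A)$, the proof applies unchanged to frames and outer frames of length $N$. This recovers \cite[Corollary~3.21 and Proposition~3.23]{AB}.
\end{remark}

\section{Strict frames}

In \cite{AB} a sequence $(v_n)_n$ in $M(X)$ is called a \emph{strict frame} for $M(X)$ if there are $A,B>0$ such that, for each $v\in M(X)$, the sums
$$s_N(v)=\sum_{n=1}^N\la v,v_n\ra\la v_n,v\ra$$
converge strictly to an element $s(v)\in M(\A)$ with $A\la v,v\ra\le s(v)\le B\la v,v\ra$. As all these elements are self-adjoint, strict convergence just means that $s_N(v)a\to s(v)a$ in norm for every $a\in\A$.

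We need two standard facts. A self-adjoint $m\in M(\A)$ is positive if $a^*ma\ge0$ for all $a\in\A$ \cite[Lemma~4.1]{L}, and every $x\in X$ factors as $x=za$ with $z\in X$ and $a\in\A$ \cite[Proposition~2.31]{RW}. The following result is \cite[Theorem~3.18]{AB}.

\begin{cor}
The strict frames for $M(X)$ are exactly the frames and outer frames for $X$.
\end{cor}

\begin{proof}
Let $(v_n)_n$ satisfy \eqref{frame}, and let $T$ be its synthesis operator. For $v\in M(X)$ put $s(v)=v^*TT^*v\in M(\A)$. By Theorem~\ref{main}(a), for each $a\in\A$,
$$s_N(v)a=v^*\Big(\sum_{n=1}^Nv_n\la v_n,va\ra\Big)\longrightarrow v^*TT^*(va)=s(v)a.$$
By \eqref{frame}, $a^*s(v)a=|T^*(va)|^2$ lies between $Aa^*\la v,v\ra a$ and $Ba^*\la v,v\ra a$. Since $a$ is arbitrary, $A\la v,v\ra\le s(v)\le B\la v,v\ra$.

For the converse we argue as in \cite[Proposition~3.10]{AB}. If $(v_n)_n$ is a strict frame and $x=za$, then $s_N(x)=a^*s_N(z)a$ converges in norm to $a^*s(z)a$, which lies between $A|x|^2$ and $B|x|^2$.
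\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Lj.~Aramba\v si\'c, \emph{On frames for countably generated Hilbert $C^*$-modules}, Proc. Amer. Math. Soc. \textbf{135} (2007), 469--478.

\bibitem{AB} Lj.~Aramba\v si\'c and D.~Baki\'c, \emph{Frames and outer frames for Hilbert $C^*$-modules}, Linear Multilinear Algebra \textbf{65} (2017), 381--431; arXiv:1507.04101.

\bibitem{BG} D.~Baki\'c and B.~Gulja\v s, \emph{Extensions of Hilbert $C^*$-modules}, Houston J. Math. \textbf{30} (2004), 537--558.

\bibitem{DS} R.~J.~Duffin and A.~C.~Schaeffer, \emph{A class of nonharmonic Fourier series}, Trans. Amer. Math. Soc. \textbf{72} (1952), 341--366.

\bibitem{FMX} X.~Fang, M.~S.~Moslehian and Q.~Xu, \emph{On majorization and range inclusion of operators on Hilbert $C^*$-modules}, Linear Multilinear Algebra \textbf{66} (2018), 2493--2500; arXiv:1711.02280.

\bibitem{FL} M.~Frank and D.~R.~Larson, \emph{Frames in Hilbert $C^*$-modules and $C^*$-algebras}, J. Operator Theory \textbf{48} (2002), 273--314.

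\bibitem{J} M.~Joi\c ta, \emph{On frames in Hilbert modules over pro-$C^*$-algebras}, Topology Appl. \textbf{156} (2008), 83--92; arXiv:0709.0796.

\bibitem{L} E.~C.~Lance, \emph{Hilbert $C^*$-modules: a toolkit for operator algebraists}, London Math. Soc. Lecture Note Ser. 210, Cambridge University Press, 1995.

\bibitem{P} W.~L.~Paschke, \emph{Inner product modules over $B^*$-algebras}, Trans. Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem{RT} I.~Raeburn and S.~J.~Thompson, \emph{Countably generated Hilbert modules, the Kasparov stabilisation theorem, and frames in Hilbert modules}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1557--1564.

\bibitem{RW} I.~Raeburn and D.~P.~Williams, \emph{Morita equivalence and continuous-trace $C^*$-algebras}, Math. Surveys Monogr. 60, American Mathematical Society, 1998.

\bibitem{XZ} X.-C.~Xiao and X.-M.~Zeng, \emph{Some properties of $g$-frames in Hilbert $C^*$-modules}, J. Math. Anal. Appl. \textbf{363} (2010), 399--408.

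\end{thebibliography}

\end{document}
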